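\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
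\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Sing}{\mathrm{Sing}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\dist}{dist}

\title[Singular vectors on affine subspaces]{An asymptotically optimal bound of the Hausdorff dimension of singular vectors on affine subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shah and Yang bounded the Hausdorff dimension of the singular vectors on a $d$-dimensional affine subspace of $\R^n$ with Diophantine exponent $\omega<n$. We prove that this dimension is at most $d-\frac{n-\omega}{n+1}$. For fixed $d$, this is optimal up to an error tending to $0$ as $n\to\infty$, uniformly in $\omega$. For all $d$ and $n$ we also find the exact threshold on $\omega$ below which the dimension must be less than $d$. It is larger than $n$, and it is infinite for hyperplanes.
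\end{abstract}

\subjclass[2020]{Primary 37A17, 11J83; Secondary 11J13, 28A80}
\keywords{Homogeneous dynamics, Diophantine approximation}
\maketitle

\section{Introduction}

Fix $n\geq2$, and let $\norm{\cdot}$ be the supremum norm. Following Khintchine \cite{Khi26}, one says that $\bfx\in\R^n$ is \emph{singular} if, given $\eps>0$, the inequalities
\[
|\bfq\cdot\bfx-p|\leq\eps X^{-n},\qquad 0<\norm{\bfq}\leq X
\]
have a solution $(p,\bfq)\in\Z\times\Z^n$ for every large $X$. These vectors form a set of Hausdorff dimension $n^2/(n+1)$, by work of Cheung \cite{Che11} and of Cheung and Chevallier \cite{CC16}. For matrices, the upper bound is due to Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM17}, and the lower bound to Das, Fishman, Simmons and Urba\'nski \cite{DFSU24}. For weighted vectors, see the recent preprint of B.~Yang and Zhu \cite{YZ26}.

This paper concerns singular vectors on a proper affine subspace. Let $1\leq d<n$ and $m=n-d$. After reordering the coordinates, a subspace of dimension $d$ has the form
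\[
\cL_A=\{(\bfs,\widetilde\bfs A):\bfs\in\R^d\},\qquad \widetilde\bfs=(1,\bfs),\quad A\in\Mat_{d+1,m}(\R).
\]
Let $\Sing_A$ consist of the $\bfs$ for which $(\bfs,\widetilde\bfs A)$ is singular. Let $\omega(A)\in[\frac m{d+1},\infty]$ be the supremum of the $\omega$ for which infinitely many $(\bfp,\bfq)\in\Z^{d+1}\times(\Z^m\setminus\{0\})$ satisfy $\norm{A\bfq-\bfp}\leq\norm{\bfq}^{-\omega}$.

Datta and Xu \cite{DX22} gave a criterion for $\Sing_A$ to be Lebesgue null. Shah and Yang \cite{SY24} proved that if $\omega=\omega(A)<n$, then
\begin{equation}\label{eq:SY}
\dim_H(\Sing_A)\leq\frac{d^2}{d+1}+\max\Big\{1,\frac{nd}{1+(d+1)\omega-m}\Big\}\cdot\frac{\omega-\frac m{d+1}}{n+1}.
\end{equation}
They later applied their method to Birkhoff genericity \cite{SY26}. To our knowledge \eqref{eq:SY} has not been improved, and no nontrivial bound is known for $\omega\geq n$.

For $\omega\geq m$, define $\lambda=\lambda(\omega)\geq1$ by $\lambda+\lambda^2+\dots+\lambda^m=\omega$. If $m\geq2$, put
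\[
\omega_*=n\lambda_*,\qquad\text{where }\lambda_*>1\text{ and }1+\lambda_*+\dots+\lambda_*^{m-1}=n.
\]
If $m=1$, put $\omega_*=\infty$. Thus $\omega/\lambda(\omega)<n$ exactly when $\omega<\omega_*$.

\begin{thm}\label{thm:main}
Suppose that $\omega=\omega(A)<\omega_*$. Then
\begin{equation}\label{eq:main}
\dim_H(\Sing_A)\leq
\begin{cases}
d-\dfrac{n-\omega}{n+1},&\text{if }\omega\leq m,\\[10pt]
\dfrac{d^2}{d+1}+\dfrac1{\lambda(\omega)}\cdot\dfrac{\omega-\frac m{d+1}}{n+1},&\text{if }m\leq\omega\leq n,\\[10pt]
d-\dfrac d{d+1}\Big(1-\dfrac\omega{n\lambda(\omega)}\Big),&\text{if }n\leq\omega<\omega_*.
\end{cases}
\end{equation}
In particular, $\dim_H(\Sing_A)<d$.
\end{thm}

The bound is asymptotically optimal, and the threshold $\omega_*$ cannot be raised.

\begin{thm}\label{thm:optimal}
\leavevmode
\begin{enumerate}
\item Given $d$ and $\eps>0$, the following holds for all large $n$. For every $\omega\in[\frac m{d+1},n]$ there is $A$ with $\omega(A)\leq\omega$ and
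\[
\dim_H(\Sing_A)\geq d-\frac{n-\omega}{n+1}-\eps.
\]
\item For all $d<n$ and every finite $\omega>\omega_*$, there is $A$ with $\omega(A)=\omega$ and $\Sing_A=\R^d$.
\end{enumerate}
\end{thm}

\begin{remark}
We have the identity
\begin{equation}\label{eq:identity}
d-\frac{n-\omega}{n+1}=\frac{d^2}{d+1}+\frac{\omega-\frac m{d+1}}{n+1}.
\end{equation}
So Theorem~\ref{thm:main} replaces the maximum in \eqref{eq:SY} by $1$ or by $1/\lambda(\omega)$. It is strictly stronger than the result of \cite{SY24} for every $\omega\in(\frac m{d+1},\omega_*)$, except when $d=1$ and $\omega=n-1$, where the two agree. For fixed $d$, the two theorems give
\[
\sup_{\omega(A)\leq\omega}\dim_H(\Sing_A)=d-\frac{n-\omega}{n+1}+o(1)\qquad(n\to\infty),
\]
uniformly in $\omega\in[\frac m{d+1},n]$. If $\omega/n\to x\in(\frac1{d+1},1)$, this tends to $d-1+x$, whereas the bound \eqref{eq:SY} tends to $d$. We do not determine the supremum exactly for fixed $n$.
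\end{remark}

\subsubsection*{A uniform exponent}
Let $Q\subset\bbP^n(\R)$ be a linear subspace defined over $\Q$. Write $H(Q)$ for its height, and $d(\cL_A,Q)$ for the supremum of the projective distance to $Q$ over $\cL_A$. Consider the numbers $\sigma$ such that, for every large $X$, some $Q$ of some codimension $k\in\{1,\dots,m\}$ satisfies
\[
H(Q)\leq X^k\quad\text{and}\quad H(Q)\,d(\cL_A,Q)\leq X^{k-1-\sigma}.
\]
We let $\sigma(A)$ be the larger of $m$ and the supremum of these $\sigma$. For $\sigma=n$, such inequalities appear in the criterion of \cite{DX22}.

\medskip

Our upper bounds hold for a larger set, defined dynamically. Put
\[
g_t=\diag(e^{\frac n{n+1}t},e^{-\frac1{n+1}t}I_n),\qquad u(\bfx)=\begin{pmatrix}1&\bfx\\0&I_n\end{pmatrix}.
\]
Let $E_A$ be the set of $\bfs$ for which $u(\bfs,\widetilde\bfs A)\Z^{n+1}$ is \emph{divergent on average}. This means that its $g_t$-orbit visits each compact set of unimodular lattices at a set of times $t\in\mathbb N$ of density zero. Dani's correspondence \cite{Dan85} gives $\Sing_A\subset E_A$, so the next result contains Theorem~\ref{thm:main}.

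\begin{thm}\label{thm:avg}
Let $A\in\Mat_{d+1,m}(\R)$.
\begin{enumerate}
\item If $\omega(A)<\omega_*$, then \eqref{eq:main} holds with $E_A$ in place of $\Sing_A$.
\item If $\sigma(A)<n$, then $\dim_H(E_A)\leq d-\frac d{d+1}\big(1-\frac{\sigma(A)}n\big)$.
\item If $\sigma(A)\geq n$, then $E_A=\R^d$.
\end{enumerate}
\end{thm}

Parts (2) and (3) assume nothing about $\omega(A)$, and they characterize the $A$ with $\dim_H(E_A)<d$. For irrational hyperplanes, where $\Sing_A$ was known to be null \cite{DX22}, we get a uniform bound.

\begin{cor}\label{cor:hyperplane}
If $d=n-1$ and $A\notin\Q^n$, then $\dim_H(E_A)\leq n-1-(1-\frac1n)^2$.
\end{cor}

As in \cite{KKLM17,Kha20,SY24}, we obtain coverings from a contraction inequality of the type introduced in \cite{EMM98}. From \cite{SY24} we also borrow the idea of summing a height function over future times with geometric weights. The height function itself is different: it is a sum over the short vectors of a lattice plus a sum over the short vectors of its dual. This lets us choose the diagonal trajectory according to $A$. It also lets us omit the rational points of small height near $\cL_A$, and control them by a separate covering argument. The threshold $\omega_*$ comes from a version for $\sigma(A)$ of an inequality of Marnat and Moshchevitin \cite{MM20}, proved in Section~\ref{sect:exponents}. Theorem~\ref{thm:optimal} is proved in Section~\ref{sect:lower}.

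\section{Margulis function}

Put $N=n+1$ and $\theta=\frac d{d+1}$. We write vectors of $\R^N$ as $v=(v_0,v_1,v_2)\in\R\times\R^d\times\R^m$, and set $v'=(v_0,v_1)$. A star denotes the dual of a lattice or the inverse transpose of a matrix. For $\bfs\in\R^d$ we abbreviate $u(\bfs,0)$ to $u(\bfs)$, so that
\[
u(\bfs)v=(v_0+\bfs\cdot v_1,v_1,v_2),\qquad u(\bfs)^*w=(w_0,w_1-w_0\bfs,w_2).
\]
With $(\bfp,\bfq)$ running over $\Z^{d+1}\times\Z^m$, let
\[
\Lambda_A=\{(A\bfq-\bfp,\bfq)\},\qquad\text{so that}\qquad\Lambda_A^*=\{(\bfp,\bfq-A^{T}\bfp)\}.
\]
As noted in \cite[\S5]{SY24}, $u(\bfs,\widetilde\bfs A)\Z^N$ is the image of $u(\bfs)\Lambda_A$ under a fixed matrix commuting with $g_t$. By Mahler's criterion, $\bfs\in E_A$ if and only if, for each $\eps>0$, the lattice $g_tu(\bfs)\Lambda_A$ has a nonzero vector of norm less than $\eps$ for a set of $t\in\mathbb N$ of density one.

We recall that a symmetric convex body with successive minima $\mu_i$ contains $\asymp\prod_i\max\{1,\mu_i^{-1}\}$ lattice points. Together with Minkowski's second theorem and Mahler's relation $\mu_i\mu^*_{N+1-i}\asymp1$ (see \cite[Chapter VIII]{Cas59}), this gives the following.

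\begin{lem}\label{lem:count}
Let $\Lambda\subset\R^N$ be a lattice, $\Pi=\prod_i(-r_i,r_i)$, $\Pi^*=\prod_i(-r_i^{-1},r_i^{-1})$ and $c\geq1$. With constants depending only on $n$,
\[
\#(\Lambda\cap c\Pi)\ll c^N\#(\Lambda\cap\Pi),\qquad \#(\Lambda\cap\Pi)\asymp\frac{\prod_ir_i}{\det\Lambda}\,\#(\Lambda^*\cap\Pi^*).
\]
\end{lem}

For a lattice $\Lambda\subset\R^N$, not necessarily unimodular, and $\eta\geq0$, we define
\begin{align*}
\alpha_\eta(\Lambda)&=\sum_{\substack{v\in\Lambda\\0<\norm v<1}}\norm{v'}^{-1}+\frac1{\det\Lambda}\sum_{\substack{w\in\Lambda^*,\ |w_0|\geq\eta\\0<\norm w<1}}\norm{w'}^{-d}\in[0,\infty],\\
\beta_\eta(\Lambda)&=1+\frac1{\det\Lambda}\,\#\{w\in\Lambda^*:\norm w<1,\ |w_0|<\eta\}.
\end{align*}
Our Margulis function is $\alpha_\eta$, and $\beta_\eta$ counts the dual vectors that it omits. The exponents $1$ and $d$ add up to the dimension of $v'$, as in Riemann's splitting of an Epstein zeta function into two sums. Clearly $\beta_0=1$. Since $u(\bfs)^*$ fixes $w_0$, Lemma~\ref{lem:count} shows that for $\bfs$ in a bounded set,
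\begin{equation}\label{eq:lipschitz}
\beta_\eta(u(\bfs)\Lambda)\ll\beta_\eta(\Lambda).
\end{equation}

\section{Contraction hypothesis}

Fix $\rho\geq1$, let $I=[-\rho,\rho]$, and let $\nu$ be the uniform probability measure on $I^d$. Let $\ell\geq1$, $0\leq\gamma\leq\ell$ and
\[
D=\diag(e^\gamma,e^{\gamma-\ell}I_d,I_m).
\]
In this section, implied constants depend only on $n$ and $\rho$.

\begin{lem}\label{lem:vectors}
For all $v,w\in\R^N$,
\begin{align*}
\int\norm{(Du(\bfs)v)'}^{-1}\de\nu(\bfs)&\ll\ell e^{-\gamma}\norm{v'}^{-1},\\
\frac1{\det D}\int\norm{((Du(\bfs))^*w)'}^{-d}\de\nu(\bfs)&\ll\ell e^{-\gamma}\norm{w'}^{-d}.
\end{align*}
\end{lem}

\begin{proof}
We may assume $\norm{v'}=\norm{w'}=1$. The two norms under the integrals are
\[
e^\gamma\max\{|v_0+\bfs\cdot v_1|,e^{-\ell}\norm{v_1}\}\quad\text{and}\quad e^{\ell-\gamma}\max\{\norm{w_1-w_0\bfs},e^{-\ell}|w_0|\},
\]
and $\det D=e^{\gamma-d(\ell-\gamma)}$. If $\norm{v_1}\leq\frac1{2d\rho}$, the first maximum is at least $\frac12$. Otherwise $v_0+\bfs\cdot v_1$ has a bounded density on a bounded subset of $\R$, so the reciprocal of the maximum has integral $O(\ell)$. Likewise, if $|w_0|\leq\frac1{2\rho}$, the second maximum is at least $\frac12$. Otherwise $w_1-w_0\bfs$ has a bounded density on a bounded subset of $\R^d$, so the $(-d)$-th power of the maximum has integral $O(\ell)$.
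\end{proof}

\begin{lem}\label{lem:contraction}
If $\det\Lambda\geq1$ and $\eta\geq0$, then
\[
\int\alpha_{e^{-\gamma}\eta}(Du(\bfs)\Lambda)\de\nu(\bfs)\ll\ell e^{-\gamma}\big(\alpha_\eta(\Lambda)+e^{d\ell}\beta_\eta(\Lambda)\big).
\]
\end{lem}

\begin{proof}
A vector $v\in\Lambda$ contributes to the integral only if $\norm{v_2}<1$ and $\norm{v'}\ll e^\ell$. A vector $w\in\Lambda^*$ contributes only if $\norm{w_2}<1$, $\norm{w'}\ll e^\ell$ and $|w_0|\geq\eta$. We apply Lemma~\ref{lem:vectors} to each of them. Those with $\norm{v'}<1$, respectively $\norm{w'}<1$, give $O(\ell e^{-\gamma}\alpha_\eta(\Lambda))$ in total.

For the others, put $\cC_\Lambda(r)=\#\{v\in\Lambda:\norm{v'}<r,\ \norm{v_2}<1\}$, and let $r$ run over the powers of two with $2\leq r\ll e^\ell$. Apart from the factor $O(\ell e^{-\gamma})$, their contribution is
\[
\sum_r\frac{\cC_\Lambda(r)}r+\frac1{\det\Lambda}\sum_r\frac{\cC_{\Lambda^*}(r)}{r^d}
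\asymp\frac1{\det\Lambda}\sum_rr^d\,\cC_{\Lambda^*}(1/r)+\sum_rr\,\cC_\Lambda(1/r),
\]
by Lemma~\ref{lem:count}. Only vectors of norm less than $1$ occur on the right. A vector $w\in\Lambda^*$ occurs with total weight $\ll\min\{\norm{w'}^{-d},e^{d\ell}\}/\det\Lambda$, and a vector $v\in\Lambda$ with total weight $\ll\min\{\norm{v'}^{-1},e^\ell\}$. We use the first entry of the minimum for the vectors present in $\alpha_\eta(\Lambda)$. We use the second for the two zero vectors and for the $w$ with $|w_0|<\eta$.
\end{proof}

\section{Diophantine exponents}\label{sect:exponents}

From now on, implied constants may depend on $A$ and on the exponents being used.

\subsection*{Rational subspaces}
Call $W\subset\R^N$ \emph{rational} if it is spanned by $W\cap\Lambda_A$. Let $|\cdot|$ be the Euclidean norm, and for $b\geq0$ put $|v|_b^2=|v|^2+e^{2b}|v'|^2$. Let $p(W)$ and $\phi_b(W)$ be the logarithms of the covolume of $W\cap\Lambda_A$ for $|\cdot|$ and for $|\cdot|_b$; both are $0$ for $W=0$. Both functions are submodular:
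\[
p(U+W)+p(U\cap W)\leq p(U)+p(W),
\]
and similarly for $\phi_b$. Also $p(W)\geq-O(1)$. For $W\neq0$ define
\[
e^{-a(W)}=\max_{v\in W\setminus\{0\}}\frac{|v'|}{|v|},\qquad\Delta(W)=a(W)-p(W).
\]
Note that $a(W)$ can only decrease when $W$ is enlarged.

We have $\phi_b(W)=p(W)+\frac12\sum_i\log(1+e^{2b}z_i^2)$, where the $z_i$ are the singular values of $v\mapsto v'$ on $W$. The largest is $e^{-a(W)}$, and at least $\dim W-m$ of them equal $1$. Therefore
\begin{gather}
\phi_b(W)\geq\max\{p(W),\ b-\Delta(W),\ (\dim W-m)b-O(1)\},\label{eq:philower}\\
\phi_b(W)\leq p(W)+O(1)\quad\text{if }b\leq a(W).\label{eq:phiupper}
\end{gather}

For $h\geq0$ put
\[
R(h)=\max\{kh+\Delta(W):\ 1\leq k=\dim W\leq m,\ p(W)\leq kh\},
\]
and let $W_h$ attain the maximum. The vectors $(-\bfp,\bfq)$ with $(A\bfq-\bfp,\bfq)\in W$ are the equations of a rational subspace $Q\subset\bbP^n(\R)$ of codimension $\dim W$, with $H(Q)\asymp e^{p(W)}$ and $d(\cL_A,Q)\asymp e^{-a(W)}$. Hence
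\[
\sigma(A)=\max\Big\{m,\ \liminf_{h\to\infty}\frac{R(h)}h-1\Big\}.
\]
The function $R(h)-h$ is nondecreasing. It is finite unless some nonzero $v\in\Lambda_A$ has $v'=0$, in which case $\omega(A)=\sigma(A)=\infty$ and $\Sing_A=\R^d$.

Let $\omega>\omega(A)$ and $\omega\geq m$. Then $|v'|\gg|v|^{-\omega}$ on $\Lambda_A\setminus\{0\}$. Applying this to a shortest vector of $W$ and using Minkowski's theorem, we get $a(W)\leq(1+\omega)p(W)/\dim W+O(1)$. It follows that
\begin{equation}\label{eq:Rupper}
a(W_h)\leq(1+\omega)h+O(1)\quad\text{and}\quad R(h)\leq(1+\omega)h+O(1).
\end{equation}

\subsection*{Counting vectors}
For $b,h\geq0$ put
\begin{align*}
\cN(b,h)&=\#\{v\in\Lambda_A:\norm{v'}<e^{h-b},\ \norm{v_2}<e^h\},\\
\cN^*(b,h)&=\#\{w\in\Lambda_A^*:\norm{w'}<e^{b-h},\ \norm{w_2}<e^{-h}\}.
\end{align*}
By Lemma~\ref{lem:count} and the description of $\Lambda_A^*$,
\begin{equation}\label{eq:dual}
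\cN^*(b,h)\asymp e^{(d+1)b-Nh}\cN(b,h),\qquad\text{and}\qquad\cN^*(b,h)=1\text{ if }b\leq h.
\end{equation}

\begin{lem}\label{lem:NR}
There is $c=c(n)>0$ such that, if $b\geq h\geq0$ and $\cN(b,h)>1$, then
\[
b+\log\cN(b,h)\leq\max\{R(h+c),(m+1)h\}+O(1).
\]
\end{lem}

\begin{proof}
The vectors counted satisfy $|v|_b\leq e^{h+c}$. Let $W$ be their span and $k=\dim W$. Then $p(W)\leq k(h+c)$ and $\log\cN(b,h)\leq kh-\phi_b(W)+O(1)$. By \eqref{eq:philower}, the number $b+kh-\phi_b(W)$ is at most $kh+\Delta(W)\leq R(h+c)$ if $k\leq m$. If $k>m$, it is at most $kh-(k-m-1)b+O(1)\leq(m+1)h+O(1)$.
\end{proof}

\subsection*{Sums of the subspaces $W_h$}

\begin{lem}\label{lem:sum}
Suppose that $R$ is finite and $R(h)\geq(m+1)h$. Let $U$ be rational of dimension $k\in\{1,\dots,m\}$, and let $V=U+W_h$ have dimension $k+r$. Put $\Theta=\min\{\Delta(U),R(h)-p(U)\}$. Then
\[
p(V)\leq p(U)+rh\quad\text{and}\quad\Delta(V)\geq\Theta-rh-O(1).
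\]
Moreover, if $k+r>m$, then $\Theta\leq(m+1-k)h+O(1)$.
\end{lem}

\begin{proof}
Write $W=W_h$ and $Y=U\cap W$, so that $\dim W=\dim Y+r$. We claim that
\begin{equation}\label{eq:Y}
p(W)-p(Y)\leq rh\quad\text{and}\quad\Delta(W)+p(Y)-p(U)\geq\Theta-rh.
\end{equation}
If $p(Y)\geq h\dim Y$, this follows from $p(W)\leq h\dim W$ and $\Delta(W)=R(h)-h\dim W$. Otherwise $Y\neq0$ competes in the definition of $R(h)$, so $\Delta(W)\geq\Delta(Y)-rh$. Then the first inequality follows from $a(Y)\geq a(W)$, and the second from $a(Y)\geq a(U)$.

Submodularity now gives the bound on $p(V)$. Next take $b=\min\{a(U),a(W)\}$. By submodularity, \eqref{eq:philower} and \eqref{eq:phiupper},
\[
b-\phi_b(V)\geq b-p(U)-p(W)+p(Y)-O(1)\geq\Theta-rh-O(1).
\]
Here we used the first inequality of \eqref{eq:Y} if $b=a(U)$, and the second if $b=a(W)$. By \eqref{eq:philower}, this proves the bound on $\Delta(V)$, and it also gives
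\[
\Theta\leq rh-(k+r-m-1)b+O(1).
\]
Let $k+r>m$. We have $a(W)\geq\Delta(W)-O(1)\geq h-O(1)$. So if $a(U)\geq h$, then $b\geq h-O(1)$ and the last assertion follows. If $a(U)<h$, it follows from $\Theta\leq\Delta(U)\leq h+O(1)$.
\end{proof}

For the usual uniform exponent of one linear form, the next inequality is due to Marnat and Moshchevitin \cite{MM20}. Like their proof, and the one in \cite{NPR20}, ours applies the submodularity of heights to spans of consecutive approximations.

\begin{prop}\label{prop:MM}
If $m\leq\omega(A)<\infty$, then $\sigma(A)\leq\omega(A)/\lambda(\omega(A))$.
\end{prop}

\begin{proof}
Suppose not. Choose $\omega>\omega(A)$ and $\sigma$ with $m\leq\omega/\lambda(\omega)<\sigma<\sigma(A)$. Then $R(h)\geq(1+\sigma)h$ for all large $h$, and $\mu=\omega/\sigma$ satisfies $1\leq\mu<\lambda(\omega)$ by \eqref{eq:Rupper}. Put
\[
S_k=\sum_{0\leq i<k}\mu^i,\qquad\gamma_k=\mu^{1-k}(\sigma-S_{k-1}).
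\]
Since $S_m\leq\omega/\lambda(\omega)<\sigma$, we have $\gamma_k>0$ for $1\leq k\leq m+1$. Moreover
\[
1+\omega-S_k=\mu^k\gamma_k,\qquad\sigma-S_k=\mu^k\gamma_{k+1},\qquad\gamma_k-1=\mu\gamma_{k+1}.
\]
In particular, $\gamma_k\geq\gamma_{k+r}+r$ whenever $r\geq0$ and $k+r\leq m+1$.

For large integers $h\leq h'$ put $V[h,h']=W_h+W_{h+1}+\dots+W_{h'}$. We prove by induction on $l\leq m$ that if $V=V[h,h']$ has dimension $l$, then
\begin{equation}\label{eq:claim}
p(V)\leq S_lh+O(1)\quad\text{and}\quad\Delta(V)\geq\gamma_lh'-O(1).
\end{equation}
We first record a consequence. Suppose that $U=V[i,i']$ has dimension $k$ and satisfies \eqref{eq:claim}. Write $p(U)=S_ki-x$, so that $x\geq-O(1)$. As $a(U)\leq a(W_i)$, we get from \eqref{eq:Rupper} that
\begin{equation}\label{eq:x}
\gamma_ki'\leq\Delta(U)+O(1)\leq\mu^k\gamma_ki+x+O(1).
\end{equation}

\emph{The bound on $p(V)$.} This is clear if $V=W_h$. Otherwise let $i$ be minimal with $V[h,i]=V$, and let $U=V[h,i-1]$ have dimension $k=l-r<l$. By Lemma~\ref{lem:sum}, \eqref{eq:x} and $r\leq\gamma_k$,
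\[
p(V)\leq S_kh-x+r(\mu^kh+x/\gamma_k)+O(1)\leq S_lh+O(1).
\]

\emph{The bound on $\Delta(V)$.} If $V=W_{h'}$, then $\Delta(V)\geq(1+\sigma-l)h'\geq\gamma_lh'$. Otherwise let $i$ be maximal with $V[i,h']=V$, and let $U=V[i+1,h']$ have dimension $k<l$. For $1\leq r\leq m+1-k$ we have $\Delta(U)-ri\geq\gamma_{k+r}h'-O(1)$. We also have
\begin{align*}
R(i)-p(U)-ri&\geq\big(\mu^k\gamma_{k+1}-(r-1)\big)i+x-O(1)\\
&\geq\frac{\gamma_{k+r}}{\gamma_k}(\mu^k\gamma_ki+x)-O(1)\geq\gamma_{k+r}h'-O(1),
\end{align*}
by \eqref{eq:x}. So the number $\Theta$ attached to $U+W_i$ in Lemma~\ref{lem:sum} satisfies
\begin{equation}\label{eq:Theta}
\Theta-ri\geq\gamma_{k+r}h'-O(1).
\end{equation}
Taking $r=l-k$ completes the induction.

Now fix a large $h$. If $\dim V[h,h']>m$, take $i$ maximal with $\dim V[i,h']>m$. Then \eqref{eq:Theta} holds for $U=V[i+1,h']$ and $r=m+1-\dim U$. As $h'$ is large, this contradicts the last assertion of Lemma~\ref{lem:sum}. So $V[h,h']$ stabilizes, as $h'\to\infty$, at a subspace $V$ of dimension at most $m$. By \eqref{eq:claim} we have $\Delta(V)=\infty$, contradicting $\omega(A)<\infty$.
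\end{proof}

\begin{prop}\label{prop:full}
If $\sigma(A)\geq n$, then $E_A=\R^d$.
\end{prop}

\begin{proof}
We may assume that $R$ is finite. We have $R(h)\geq Nh-o(h)$. Let $x$ be large and $x\leq x'\leq(1+\frac1{2N})x$. Let $V=V[x,x']$ now be the sum of the $W_h$ over all real $h\in[x,x']$, and put $k=\dim V$. Then
\begin{equation}\label{eq:short}
k\leq m,\qquad p(V)\leq kx',\qquad\Delta(V)\geq R(x)-kx'-O(1).
\end{equation}
Indeed, these inequalities hold for a single $W_h$, and by Lemma~\ref{lem:sum} they persist when a summand is added. The dimension cannot exceed $m$, since the lemma would then give $R(x)\leq(m+1)x'+O(1)$.

Fix $\bfs$. Since $|e^hg_{Nh}u(\bfs)v|^2\leq|v|^2+e^{2Nh}(\widetilde\bfs\cdot v')^2$, the logarithm of the covolume of $g_{Nh}u(\bfs)(V\cap\Lambda_A)$ is at most
\begin{equation}\label{eq:covol}
\max\{p(V)-kh,\ (N-k)h-\Delta(V)\}+O(1).
\end{equation}

Put $K=N+5$, fix $j\geq1$, and let $X\to\infty$. Subdivide $[X,(1+\frac1{2N})X]$ repeatedly into $K$ equal parts, for $jm$ generations. Start from an interval of generation $im$ with $i<j$, and pass to a child with a smaller subspace $V$ as long as there is one. After at most $m-1$ steps we reach an interval $[x,x+Ky]$ whose children all have the same $V$. Applying \eqref{eq:short} to the first and the last child gives
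\[
p(V)\leq k(x+y),\qquad\Delta(V)\geq(N-k)(x+Ky)-Ny-o(X).
\]
Since $y\gg_jX$, the quantity \eqref{eq:covol} is at most $-y+O(1)$ for $h$ in the third child. By Minkowski's theorem, the shortest vector of $g_{Nh}u(\bfs)\Lambda_A$ therefore tends to $0$ for $h$ outside a proportion $(1-K^{-m})^j$ of the intervals of generation $jm$. As $j$ is arbitrary, $\bfs\in E_A$.
\end{proof}

\section{Upper bound of the Hausdorff dimension}

Call $\psi\colon[0,T]\to\R$ \emph{admissible} if $\psi(0)=0$ and $0\leq\psi(\tau)-\psi(t)\leq\theta(\tau-t)$ for $t\leq\tau$. For such $\psi$ and $0\leq t\leq\tau\leq T$, put
\[
\Lambda_{t,\tau}(\bfs)=e^{-\tau/N}\diag(e^b,e^{b-t}I_d,I_m)\,u(\bfs)\Lambda_A,\qquad b=\tau-\psi(\tau)+\psi(t).
\]
As $t$ increases to $\tau$, this is a path of lattices ending at $g_\tau u(\bfs)\Lambda_A$. Admissibility gives $\det\Lambda_{t,\tau}(\bfs)\geq1$. With $\gamma=\psi(t+\ell)-\psi(t)$ we have
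\begin{equation}\label{eq:step}
\Lambda_{t+\ell,\tau}(\bfs+e^{-t}\bfr)=\diag(e^\gamma,e^{\gamma-\ell}I_d,I_m)\,u(\bfr)\Lambda_{t,\tau}(\bfs).
\end{equation}

\begin{prop}\label{prop:covering}
Let $E\subset E_A$, $\eta\geq0$ and $\kappa>0$. Suppose that along a sequence $T\to\infty$ we are given an admissible $\psi$ and $T_0\in[0,T]$ with $\psi(T)-\psi(T_0)\geq\kappa T-o(T)$. Suppose also that, uniformly in $\bfs\in E$ and in the integers $\tau\in[T_0,T]$ and $t\in[0,\tau]$,
\[
\alpha_\eta(\Lambda_{0,\tau}(0))\leq e^{o(T)}\quad\text{and}\quad\beta_{\eta e^{-\psi(t)}}(\Lambda_{t,\tau}(\bfs))=O(1).
\]
Then $\dim_H(E)\leq d-\kappa$.
\end{prop}

\begin{proof}
We may assume that $E$ is bounded, and choose $\rho$ with $E\subset\frac14I^d$. Fix an integer $\ell\geq2$, and put $M=e^{d\ell}$, $j_0=\lceil T_0/\ell\rceil$ and $J=\lfloor T/\ell\rfloor$. Let $\bfr_0,\bfr_1,\dots$ be independent with law $\nu$, and put $\bfs_j=\sum_{i<j}e^{-i\ell}\bfr_i$ for $0\leq j\leq\infty$. Since $\norm{\bfs_\infty-\bfr_0}\leq\rho/2$, the law of $\bfs_\infty$ agrees with $\nu$ on $\frac12I^d$. For $j\leq J$ define
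\[
F_j=\sum_{i=\max\{j,j_0\}}^J2^{j-i}\,\alpha_{\eta e^{-\psi(j\ell)}}(\Lambda_{j\ell,i\ell}(\bfs_j)).
\]
Let $G_j$ be the event that $\dist(\bfs_i,E)\leq3\rho e^{-i\ell}$ for all $i\leq j$, and put $Y_j=(1+F_j)\mathbf 1_{G_j}$.

On $G_j$, the hypothesis on $\beta$ holds at $t=j\ell$ and $\bfs=\bfs_j$, by \eqref{eq:lipschitz}. Put $\gamma_j=\psi(j\ell+\ell)-\psi(j\ell)$, and let $\bbE_j$ denote expectation given $\bfr_0,\dots,\bfr_{j-1}$. By Lemma~\ref{lem:contraction}, \eqref{eq:step} and $1\leq e^{-\gamma_j}M$, there is $C\geq1$, independent of $\ell$ and $T$, such that
\[
\bbE_jY_{j+1}\leq C\ell e^{-\gamma_j}(F_j+M)\mathbf 1_{G_j}\qquad(j<J).
\]
Using this for $j<j_0$ gives $\bbE Y_{j_0}\leq(2C\ell)^{j_0}(Y_0+M)\leq(2C\ell)^{j_0}e^{o(T)}$. For $j\geq j_0$ we use it in the form
\[
\bbE_j(M^{-\chi_j}Y_{j+1})\leq2C\ell e^{-\gamma_j}Y_j,\qquad\chi_j=\mathbf 1_{\{F_j<M\}}.
\]
With $\chi=\sum_{j_0\leq j<J}\chi_j$, we obtain $\bbE(M^{-\chi}Y_J)\leq(2C\ell)^Je^{-\kappa T+o(T)}$. Hence
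\begin{equation}\label{eq:prob}
\operatorname{Prob}(G_J\text{ and }\chi\leq J/\ell)\leq(2Ce^d\ell)^Je^{-\kappa T+o(T)}.
\end{equation}

Let $E_T$ be the set of $\bfs\in E$ such that, for all but at most $J/\ell$ indices $j<J$, the lattice $g_{j\ell}u(\bfs)\Lambda_A$ has a nonzero vector of norm less than $1/((1+3d\rho)M)$. Suppose that $\bfs_\infty$ is within $e^{-J\ell}$ of some $\bfs\in E_T$. Then $\norm{\bfs_j-\bfs}\leq3\rho e^{-j\ell}$ for $j\leq J$, so $G_J$ holds. For each nonexceptional $j\geq j_0$, the lattice $\Lambda_{j\ell,j\ell}(\bfs_j)$ has a nonzero vector of norm less than $1/M$, so $\chi_j=0$.

Thus, for large $T$, \eqref{eq:prob} bounds the $\nu$-measure of the $e^{-J\ell}$-neighborhood of $E_T$. Every point of $E$ lies in $E_T$ for all large $T$. So $E$ is a countable union of sets of lower box dimension at most $d-\kappa+\ell^{-1}\log(2Ce^d\ell)$. Let $\ell\to\infty$.
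\end{proof}

\subsection*{Small exponents}
Here we take $\eta=1$, so we must count the omitted dual vectors.

\begin{lem}\label{lem:exceptional}
Let $\omega(A)<\omega<n$ and $\delta=d+1-\frac N{1+\omega}=d-\frac{n-\omega}{1+\omega}$. There are $C>0$ and a set $Z$ with $\dim_H(Z)\leq\delta$ such that the following holds for every $\bfs\in I^d\setminus Z$. For all large integers $\tau$ and all integers $t\in[0,\tau]$, with $h=\tau/N$ and $a=(1+\omega)(\tau-t)/N$,
\begin{equation}\label{eq:omitted}
\#\{w\in\Lambda_A^*:|w_0|<e^{\omega h},\ \norm{w_1-w_0\bfs}<e^{a-h},\ \norm{w_2}<e^{-h}\}\leq Ce^{\delta a}.
\end{equation}
\end{lem}

\begin{proof}
Choose $\omega_1\in(\omega(A),\omega)$, and put $\delta_1=d+1-\frac N{1+\omega_1}\in(0,\delta)$. We have $\cN(b,\frac b{1+\omega_1})\ll1$ for all $b\geq0$, and the same holds with $\omega$ in place of $\omega_1$. Since $\cN^*(b,h)$ is nonincreasing in $h$, \eqref{eq:dual} gives
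\begin{equation}\label{eq:global}
\cN^*(b,h)\ll
\begin{cases}
e^{\delta_1b},&\text{if }b\leq(1+\omega_1)h,\\
e^{\delta b},&\text{if }b\leq(1+\omega)h.
\end{cases}
\end{equation}

\emph{Case 1: $a\geq(1+\omega_1)h$.} By Lemma~\ref{lem:count}, the left side of \eqref{eq:omitted} is
\[
\asymp e^{da-(n-\omega)h}\,\#\{v\in\Lambda_A:|v_0+\bfs\cdot v_1|<e^{-\omega h},\ \norm{v_1}<e^{h-a},\ \norm{v_2}<e^h\}.
\]
These $v$ satisfy $\norm{v'}\ll e^{-\omega_1h}$, so there are $O(1)$ of them. As $a\leq(1+\omega)h$, we have $da-(n-\omega)h\leq\delta a$. So \eqref{eq:omitted} holds for every $\bfs\in I^d$.

\emph{Case 2: $a<(1+\omega_1)h$.} Put $\eps=\frac{\delta-\delta_1}{4N}<\frac14$. First consider the $w$ in \eqref{eq:omitted} with $|w_0|<e^{a-h+\eps h}$. They satisfy $\norm{w'}\ll e^{a-h+\eps h}$. If $a\leq h/2$ and $h$ is large, this forces $w=0$. If $a>h/2$, their number is $\ll e^{N\eps h}\cN^*(a,h)\ll e^{\delta a}$ by \eqref{eq:global}.

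Each remaining $w$ satisfies $e^{a-h+j-1}\leq|w_0|<e^{a-h+j}$ for an integer $j\geq\eps h$ with $a+j-1\leq(1+\omega)h$. By \eqref{eq:global}, for given $t,\tau,j$, all such $w$ lie in a set of size $\ll e^{\delta(a+j)}$ that does not depend on $\bfs\in I^d$. Each of them is counted only when $\norm{\bfs-w_1/w_0}<e^{1-j}$. Let $Z_{t,\tau,j}$ be the set of $\bfs\in I^d$ for which more than $j^{-2}e^{\delta a}$ of them are counted. By double counting, this set meets $\ll j^2e^{\delta j}$ cubes of a grid of mesh $e^{-j}$.

For a given $j$ there are $O(j^2)$ pairs $(t,\tau)$. Hence the set $Z$ of points lying in some $Z_{t,\tau,j}$ for infinitely many $j$ has Hausdorff dimension at most $\delta$. If $\bfs\notin Z$ and $\tau$ is large, then $\bfs$ lies in no $Z_{t,\tau,j}$, because $j\geq\eps h$. Summing over $j$ gives \eqref{eq:omitted}.
\end{proof}

\begin{prop}\label{prop:small}
If $\omega(A)<n$, then $\dim_H(E_A)\leq d-\frac{n-\omega(A)}{n+1}$.
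\end{prop}

\begin{proof}
Let $\omega(A)<\omega<n$ and $\kappa=\frac{n-\omega}N<\theta$. Take $\psi(t)=\kappa t$ and $\eta=1$. In the notation of Lemma~\ref{lem:exceptional},
\[
\Lambda_{t,\tau}(\bfs)=\diag(e^{\omega h+\kappa t},e^{a-h}I_d,e^{-h}I_m)\,u(\bfs)\Lambda_A,\qquad\det\Lambda_{t,\tau}(\bfs)=e^{\delta a}.
\]
For large $\tau$, the lattice $\Lambda_{0,\tau}(0)$ has no nonzero vector of norm less than $1$, since $\omega>\omega(A)$. The dual sum in $\alpha_1$ is always empty. So $\alpha_1(\Lambda_{0,\tau}(0))=0$. Moreover, \eqref{eq:omitted} says that $\beta_{e^{-\kappa t}}(\Lambda_{t,\tau}(\bfs))\leq1+C$.

For each large integer $T_0$, apply Proposition~\ref{prop:covering} to the set of $\bfs\in E_A\cap I^d$ that satisfy \eqref{eq:omitted} whenever $\tau\geq T_0$. This gives $\dim_H((E_A\cap I^d)\setminus Z)\leq d-\kappa$. Also $\dim_H(Z)\leq\delta\leq d-\kappa$. Now let $\rho\to\infty$ and $\omega\to\omega(A)$.
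\end{proof}

\subsection*{Large exponents}
Here we take $\eta=0$, and use only the scales at which $R$ is small.

\begin{prop}\label{prop:large}
Let $\sigma=\sigma(A)<n$ and $\sigma\leq\omega\leq n$. Suppose that $\omega(A)\leq\omega$ or $\omega=n$. Then
\[
\dim_H(E_A)\leq\frac{d^2}{d+1}+\frac\sigma\omega\cdot\frac{\omega-\frac m{d+1}}{n+1}.
\]
\end{prop}

\begin{proof}
With $c$ as in Lemma~\ref{lem:NR}, choose a sequence $H\to\infty$ such that $R(H+c)\leq(1+\sigma+o(1))H$. Put $T=NH$ and $T_1=\sigma T/\omega$. Let $\psi$ have slope $\frac{n-\omega}N$ on $[0,T_1]$ and slope $\theta$ on $[T_1,T]$. Take $T_0=T_1$ if $\omega=n$, and $T_0=0$ otherwise. Then $\psi(T_0)=0$, and by \eqref{eq:identity} the asserted bound equals $d-\psi(T)/T$. Since $\beta_0=1$, it remains to verify the hypothesis on $\alpha_0$ in Proposition~\ref{prop:covering}.

Let $\tau=Nh\in[T_0,T]$ and $b_0=\tau-\psi(\tau)$. We claim that, uniformly in $\tau$,
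\begin{equation}\label{eq:b0}
\max\{R(h+c),(m+1)h\}\leq b_0+o(T).
\end{equation}
If $\tau<T_1$, then $\omega(A)\leq\omega$ and $b_0=(1+\omega)h$. So \eqref{eq:b0} follows from \eqref{eq:Rupper}, applied to exponents decreasing to $\omega$. If $\tau\geq T_1$, then $b_0-h\geq\sigma H$, because $b_0-h$ increases with $\tau$ and equals $\sigma H$ at $T_1$. On the other hand, $mh\leq\sigma H$ and $R(h+c)-h\leq R(H+c)-H\leq\sigma H+o(T)$. This proves the claim.

We have $\Lambda_{0,\tau}(0)=\diag(e^{b_0-h}I_{d+1},e^{-h}I_m)\Lambda_A$. Sorting vectors by the sizes of $v'$ and $w'$, and using \eqref{eq:dual}, we get
\begin{align*}
\alpha_0(\Lambda_{0,\tau}(0))&\ll\sum_{j\geq0}e^j\big(\cN(b_0+j,h)-1\big)+\sum_{0\leq j\leq b_0-h}\frac{e^{dj}\,\cN^*(b_0-j,h)}{e^{(d+1)b_0-Nh}}\\
&\ll1+\sum_be^{b-b_0}\cN(b,h).
\end{align*}
The last sum is over the $b\in b_0+\Z$ with $b\geq h$ and $\cN(b,h)>1$. By Lemma~\ref{lem:NR} and \eqref{eq:b0}, each term is at most $e^{o(T)}$. In particular there are $O(T)$ terms, so the sum is at most $e^{o(T)}$.
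\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Part (3) is Proposition~\ref{prop:full}, and part (2) is Proposition~\ref{prop:large} with $\omega=n$. For $\omega(A)\leq m$, part (1) is Proposition~\ref{prop:small}. For $m\leq\omega(A)<\omega_*$, Proposition~\ref{prop:MM} gives $\sigma(A)\leq\omega(A)/\lambda(\omega(A))<n$, and we apply Proposition~\ref{prop:large} with $\omega=\min\{\omega(A),n\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyperplane}]
When $m=1$, each $W_h$ is spanned by a primitive vector $v$, and $\Delta(W_h)=-\log|v'|$. So if $\sigma(A)>1$, every entry of $A$ has uniform exponent greater than $1$, and is therefore rational \cite{Khi26}. Hence $\sigma(A)=1$, and Theorem~\ref{thm:avg}(2) applies.
\end{proof}

\section{Lower bound of the Hausdorff dimension}\label{sect:lower}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(2)]
Here $m\geq2$. By \cite[Theorem~1]{MM20}, for every $\lambda\geq1$ there is a linear form $\xi\in\R^m$ with uniform exponent $1+\lambda+\dots+\lambda^{m-1}$ and ordinary exponent $\lambda+\dots+\lambda^m$. Take $\lambda=\lambda(\omega)$, so that the uniform exponent exceeds $n$. Let $A$ have first row $\xi$ and all other rows zero. Then $\omega(A)=\omega$, and every point of $\cL_A=\R^d\times\{\xi\}$ is singular.
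\end{proof}

For $\omega=\omega_*<\infty$, the same matrix has $\sigma(A)\geq n$, and so $E_A=\R^d$.

The rest of the section proves Theorem~\ref{thm:optimal}(1). We construct a subspace on which many integer linear forms can be multiplied by a very small power of $2$, up to a negligible error, at a moderate cost in height. One good approximation then produces good approximations over a whole range of heights.

\subsection*{Construction of the subspaces}
Fix an integer $K$, large in terms of $d$, and put $\delta=K^{-1/2}$. Let $n$ be large in terms of $K$. The symbol $o(1)$ refers to $n\to\infty$, uniformly in $\omega\in[\frac m{d+1},n]$. Constants in estimates involving heights may depend on all these parameters. Put
\[
J=\lfloor n/K\rfloor,\qquad r=\big\lfloor((1-7\delta^2)\omega)^{1/K}\big\rfloor,\qquad M=r^K.
\]
Then $r\to\infty$ and $M=(1-7\delta^2+o(1))\omega$. In particular $M\geq\frac n{2(d+1)}\geq2J$. For $0\leq k\leq K$ let
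\[
\xi_k=\sum_{l\geq1,\ l\equiv k\ (\mathrm{mod}\ K)}q_l^{-1},\qquad q_l=2^{r^l}.
\]
For $l\equiv k\pmod K$, the partial sum ending at $l$ is a reduced fraction $p_l/q_l$. Since $q_{l+K}=q_l^M$, the polynomial $Z_l(X)=q_lX-p_l$ satisfies
\begin{equation}\label{eq:Z}
Z_l(\xi_k)=q_l^{1-M}\big(1+O(q_l^{M-M^2})\big).
\end{equation}
Let $H(P)$ be the largest absolute value of a coefficient of a polynomial $P$. The next estimate is a standard one for lacunary series.

\begin{lem}\label{lem:liouville}
If $0\neq P\in\Z[X]$ and $\deg P\leq J$, then $|P(\xi_k)|\gg H(P)^{-M}$.
\end{lem}

\begin{proof}
In bounded degree, $H$ is multiplicative up to constants, so we may assume that $P$ is irreducible. If $P=\pm Z_l$ with $l\equiv k$, use \eqref{eq:Z}. Otherwise $P(p_l/q_l)\neq0$ for all $l\equiv k$, and so $|P(\xi_k)|\geq q_l^{-J}-CH(P)q_l^{-M}$ for a constant $C$. Take the least such $l$ with $q_l^{M/2}\geq2CH(P)$. Then $q_l\ll H(P)^2$, and $|P(\xi_k)|\geq\frac12q_l^{-J}\gg H(P)^{-2J}$.
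\end{proof}

\begin{lem}\label{lem:generic}
Let $J'_0,\dots,J'_K\in\{0,\dots,J+1\}$ have sum $N'$. Let $f\geq1$ be an integer, and let $\omega'\geq M$ satisfy $f(1+\omega')\geq N'$. For almost every $(\zeta_0,\dots,\zeta_K)\in(\R^f)^{K+1}$ and every $\eps>0$, we have
\[
\Big\lVert\sum_kP_k(\xi_k)\zeta_k\Big\rVert\gg H^{-\omega'-\eps}
\]
whenever the $P_k\in\Z[X]$ are not all zero, $\deg P_k<J'_k$ and $H(P_k)\leq H$.
\end{lem}

\begin{proof}
Restrict the $\zeta_k$ to a bounded set. Let $H\geq2$ and $\mu$ be integer powers of two, and consider the tuples with $\mu/2<\max_k|P_k(\xi_k)|\leq\mu$. By Lemma~\ref{lem:liouville}, $H^{-\omega'}\ll\mu\ll H$, so there are $O(\log H)$ values of $\mu$.

Define $z\gg1$ by $z^{1+\omega'}=\mu H^{\omega'}$. The convex body $\{H(P)\leq H,\ |P(\xi_k)|\leq\mu\}$ is the dilate by $z$ of the body
\[
\{H(P)\leq H/z,\ |P(\xi_k)|\leq(H/z)^{-\omega'}\},
\]
whose first minimum is $\gg1$ by Lemma~\ref{lem:liouville}. So there are $\ll z^{N'}\ll(\mu H^{\omega'})^f$ tuples. For each of them, the norm in the statement is less than $H^{-\omega'-\eps}$ on a set of measure $\ll(H^{-\omega'-\eps}/\mu)^f$. The total for a given $H$ is $\ll H^{-f\eps}\log H$. We conclude by the Borel--Cantelli lemma, since almost surely none of the sums vanishes.
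\end{proof}

Write $n=J_1+\dots+J_K$ with $J_k\in\{J,J+1\}$, and define
\[
\Phi\colon\R^K\to\R^n,\qquad\Phi(y)=(\xi_k^iy_k)_{1\leq k\leq K,\ 0\leq i<J_k}.
\]
We order the coordinates so that $y_1,\dots,y_d$ come first. For almost every affine $d$-plane $\cP\subset\R^K$, we then have
\begin{equation}\label{eq:plane}
\Phi(\cP)=\cL_A\quad\text{with}\quad\omega(A)\leq\omega.
\end{equation}
Indeed, write $\cP=\{(x\cdot\zeta_1,\dots,x\cdot\zeta_K):x\in\R^{d+1},\ x\cdot\zeta_0=1\}$. The integer affine forms at $\Phi(y)$ are $P_0+\sum_{k\geq1}P_k(\xi_k)y_k$, with $P_0\in\Z$ and $\deg P_k<J_k$. The vector $A\bfq-\bfp$ lists the coefficients of the restriction of such a form to $\cL_A$, so its norm is comparable to that of $\sum_{k\geq0}P_k(\xi_k)\zeta_k$. Now apply Lemma~\ref{lem:generic} with $f=d+1$, $N'=n+1$ and $\omega'=\omega$.

\subsection*{Construction of singular vectors}
Let $S\subset\{4,\dots,K\}$ have $K-5$ elements. Given $y_4,\dots,y_K$, put
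\[
\cM_S(h)=\Big\{\sum_{k\in S}P_k(\xi_k)y_k:\ P_k\in\Z[X],\ \deg P_k<J-M/r,\ H(P_k)\leq2^h\Big\}.
\]

\begin{lem}\label{lem:dense}
For almost every $(y_4,\dots,y_K)$, every $S$ and all large $h$, the set $\cM_S(h)$ meets every subinterval of $[0,1]$ of length $2^{-(1-6\delta^2)nh}$.
\end{lem}

\begin{proof}
The sum is a linear form in $N'=(K-5)(J-M/r)=(1-5\delta^2+o(1))n$ integer variables. Consider the convex body in $\R^{N'}$ on which the variables are at most $H$ and the form is at most $H^{1-N'}$ in absolute value. Its volume is $\asymp1$. By Lemma~\ref{lem:generic} with $f=1$ and $\omega'=N'-1\geq M$, its first minimum is $\gg H^{-\eps}$ for every $\eps>0$. By Minkowski's second theorem, its covering radius is $\ll H^{N'\eps}$.

Each point of $[0,1]$ is the value of the form at a bounded real vector. So it is within $O(H^{1-N'+N'\eps})$ of the value at an integer vector of norm $O(H^{1+N'\eps})$. Since $N'-1>(1-6\delta^2)n$, the lemma follows on taking $\eps$ small.
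\end{proof}

Fix $y_4,\dots,y_K$ as in Lemma~\ref{lem:dense}, and put $h_j=(1+\delta)^j$. For large $j$, define $L=L_j$ by $r^{L+1}\leq h_j<r^{L+2}$. Call $k\in\{1,\dots,K\}$ \emph{active} at stage $j$ if $k\equiv l\pmod K$ for some $l\in[L-K+3,L]$. For this $l$ we have
\begin{equation}\label{eq:active}
rh_j/M<r^l\leq r^L\leq h_j/r.
\end{equation}
All but two values of $k$ are active. So we can choose an active $k_j\in\{1,2,3\}$ and a set $S_j\subset\{4,\dots,K\}$ of $K-5$ active indices. Put
\[
B=n+1+(n+2-M)\delta+M/r.
\]

\begin{lem}\label{lem:singular}
If $\dist(y_{k_j},\cM_{S_j}(h_j))\leq2^{-Bh_j}$ for all large $j$, then $\Phi(y)$ is singular.
\end{lem}

\begin{proof}
Let $h\in[h_j,h_{j+1}]$ be large, and let $\sum_{k\in S_j}P_k(\xi_k)y_k$ be a point of $\cM_{S_j}(h_j)$ nearest to $y_{k_j}$. Let $b$ be the largest multiple of $r^L$ with $b\leq h-h_j$. For an active $k$, with $l$ as in \eqref{eq:active}, put $Q_k=Z_l^{b/r^l}$. By \eqref{eq:Z} and \eqref{eq:active},
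\[
\deg Q_k<M/r,\qquad H(Q_k)\ll2^b,\qquad Q_k(\xi_k)=2^{-(M-1)b}\big(1+O(2^{-(M-1)rh_j})\big).
\]
Therefore
\[
Q_{k_j}(\xi_{k_j})y_{k_j}-\sum_{k\in S_j}(Q_kP_k)(\xi_k)y_k=\bfq\cdot\Phi(y)
\]
for a nonzero $\bfq\in\Z^n$ with $\norm\bfq\ll2^{h_j+b}\leq2^h$. Since $(M-1)r-1\geq B$ for large $n$, we have $|\bfq\cdot\Phi(y)|\ll2^{-(M-1)b-Bh_j}$. Now $b\geq h-h_j-h_j/r$ and $h-h_j\leq\delta h_j$, so the choice of $B$ gives $(M-1)b+Bh_j\geq(n+1)h$. Thus for every large $h$ there is a nonzero $\bfq$ with $\norm\bfq\ll2^h$ and $|\bfq\cdot\Phi(y)|\ll2^{-(n+1)h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(1)]
Put $a_j=\lfloor(1-6\delta^2)nh_j\rfloor$ and $c_j=\lceil Bh_j\rceil$. We have $B/n=1+(1-M/n)\delta+o(1)$ and $M/n\geq\frac1{2(d+1)}$. As $\delta$ is small, it follows that $a_j<c_j<a_{j+1}$ for large $j$. Summing a geometric series shows that the upper density of $\bigcup_j(a_j,c_j]$ is at most
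\[
\kappa:=\frac{1+\delta}\delta\cdot\frac{B-(1-6\delta^2)n}{(1-6\delta^2)n}=\frac{n-\omega}{n+1}+O(\delta)+o(1),
\]
with an absolute implied constant. In particular $\kappa+\delta<1$.

For each large $j$, Lemma~\ref{lem:dense} lets us select, in every dyadic subinterval of $[0,1]$ of length $2^{-a_j}$, a dyadic interval of length $2^{-c_j}$ that meets $\cM_{S_j}(h_j)$. We use this selection to prescribe the binary digits of $y_{k_j}$ in the positions $(a_j,c_j]$ as functions of its earlier digits. All other digits of $y_1,y_2,y_3$ are chosen independently and uniformly.

The resulting probability measure on $[0,1]^3$ gives mass at most $2^{-(3-\kappa)t+o(t)}$ to each dyadic cube of side $2^{-t}$, as $t\to\infty$. By Lemma~\ref{lem:singular} and the mass distribution principle, the fiber of the Borel set
\[
F=\{y\in\R^K:\Phi(y)\text{ is singular}\}
\]
over almost every $(y_4,\dots,y_K)$ has dimension at least $3-\kappa$. Hence $\dim_H(F)\geq K-\kappa$ by \cite[Theorem~7.7]{Mat95}.

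Finally we use the Marstrand--Mattila slicing theorem \cite[Chapter~10]{Mat95}: if $F\subset\R^K$ is Borel and $\dim_H(F)>x>K-d$, then a set of positive measure of affine $d$-planes meet $F$ in dimension at least $x-(K-d)$. Take $x=K-\kappa-\delta$, and choose such a plane $\cP$ that also satisfies \eqref{eq:plane}. Then $\omega(A)\leq\omega$ and
\[
\dim_H(\Sing_A)\geq d-\kappa-\delta=d-\frac{n-\omega}{n+1}+O(\delta)+o(1).
\]
Taking first $K$ and then $n$ large completes the proof.
\end{proof}

\end{document}
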